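\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{re}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof: \ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{An elementary proof of the Johnson--Schechtman theorem on
$\ell_p$-strictly singular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the following theorem of Johnson and
Schechtman: a subspace of $L_p$, $1<p<2$, on which some
$\ell_p$-strictly singular operator on $L_p$ is bounded below embeds
into $L_r$ for every $r<2$. The proof rests on a single truncation of
randomly rescaled functions, and for $r>p$ the embedding is
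multiplication by a bounded function. We also give a short version of
their example in which the subspace is not isomorphic to a Hilbert
space.
\end{abstract}

\section{Introduction}

A (bounded, linear) operator is called {\em $\ell_p$-strictly singular}
if it is bounded below on no subspace isomorphic to $\ell_p$.
Throughout, $1<p<2$ and $L_p=L_p(0,1)$, with real or complex scalars.
This note concerns the main theorem of W.~B.~Johnson and G.~Schechtman
in \cite[Theorem 4]{js}: whenever an $\ell_p$-strictly singular operator
$T$ on $L_p$ is bounded below on a subspace $X$, the space $X$ embeds
isomorphically into $L_r$ for every $r<2$.

The theorem grew out of a conjecture of Tylli, according to which such
a $T$ should be a norm limit of operators factoring through a Hilbert
space. An example in \cite{js} refutes the conjecture. Recently Cai,
Huang and Zhou \cite{chz} showed that $T$ need not even be a limit of
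operators factoring through $L_r$, for any $p<r<2$. So the theorem
cannot be obtained from an approximation of this kind.

The proof in \cite{js}, which is the only earlier one we know of, has
two stages. The first treats the case in which $T_{|X}$ is a multiple of
the identity. There $T$ is made bounded on $L_2$ by the Johnson--Jones
change of density and is then iterated. The second stage is a reduction
to that case. It uses Rosenthal's theorem on subspaces of $L_p$
\cite{ros}, the theorems of Krivine and of Maurey and Pisier, an
ultrapower, the Plotkin--Rudin theorem on extending isometries, and the
complementation of isometric copies of $L_p$.

The proof below needs neither stage, and none of these tools. In
Proposition \ref{key} we check directly that, for $p<r<2$,
\begin{equation}\label{goal}
\Big\|\Big(\sum_i|x_i|^r\Big)^{1/r}\Big\|_p
\le K\Big(\sum_i\|x_i\|_p^r\Big)^{1/r}
\qquad\mbox{for all finite sequences $(x_i)$ in $X$.}
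\end{equation}
This is Maurey's condition for a change of density to carry $X$ into
$L_r$. To get (\ref{goal}) we multiply the $x_i$ by independent random
variables with tails of order $t^{-r}$ and cut the products at height
$\delta F$, where $F=(\sum|x_i|^r)^{1/r}$. The low parts contribute a
small multiple of $\|F\|_p$ because $r<2$. After $T$ is applied, the
high parts contribute another small multiple of $\|F\|_p$, plus a
multiple of the right side of (\ref{goal}). The small multiples are
absorbed on the left. Since $T$ is applied only once, it does not matter
whether it maps $X$ into itself.

Several ingredients are borrowed. Lemma \ref{ui} is a known fact of
Kadec--Pe\l czy\'nski type \cite{kp}; it is also the starting point in
\cite{js}, and our proof of it follows the same lines. Playing a small
$L_p$ estimate against a bounded quadratic one is the idea behind
\cite[Proposition 1]{js}, and cutting at an adjustable height is the
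device of Marcinkiewicz interpolation. Verifying (\ref{goal}) by means
of $r$-stable multipliers goes back to Rosenthal and Maurey
\cite{ros}, \cite{mau}. We use instead their classical max-stable
counterparts, the Fr\'echet variables (see, e.g., \cite{st}), for which
all the estimates are calculus. What we believe to be new is the
truncation and absorption argument in Proposition \ref{key}.

Section \ref{main} contains the proof of the theorem. Section
\ref{example}, which is independent of it, shows that $r=2$ must be
excluded. Maurey's criterion is proved in Section \ref{appendix}. Thus,
beyond basic functional analysis, the proof of the theorem quotes only
the following textbook fact, which combines the Bessaga--Pe\l czy\'nski
selection principle with the unconditionality of the Haar basis
\cite[1.a.12 and 2.c.5]{lt}: {\em a weakly null sequence in $L_p$ whose
norms are bounded away from zero has an unconditionally basic
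subsequence.}

\section{$\ell_p$-strictly singular operators and random
multipliers}\label{main}

Let $\sigma_1,\sigma_2,\dots$ be independent symmetric random signs. For
every finite sequence of scalars, Jensen's inequality gives
\begin{equation}\label{signs}
\max_i|a_i|^p\le \E\Big|\sum_i\sigma_ia_i\Big|^p
\le\Big(\sum_i|a_i|^2\Big)^{p/2}\le\sum_i|a_i|^p .
\end{equation}
Strict singularity enters only through the first lemma.

\begin{lm}\label{ui}
Let $T$ be an $\ell_p$-strictly singular operator on $L_p$. For every
$\e>0$ there is $M>0$ such that
\begin{equation}\label{tail}
\big\|\1_{[|Tf|>M\|f\|_p]}\,Tf\big\|_p\le\e\|f\|_p\qquad(f\in L_p).
\end{equation}
Consequently, for every finite sequence $(g_i)$ in $L_p$,
\begin{equation}\label{average}
\Big(\E\Big\|\sum_i\sigma_iTg_i\Big\|_p^p\Big)^{1/p}
\le\e\Big(\sum_i\|g_i\|_p^p\Big)^{1/p}
+M\Big(\sum_i\|g_i\|_p^2\Big)^{1/2}.
\end{equation}
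\end{lm}

\pf If no $M$ satisfies (\ref{tail}), there are unit vectors $f_n$ with
$\|\1_{A_n}Tf_n\|_p>\e$, where $A_n=[|Tf_n|>n]$. The measure of $A_n$
tends to zero. Pass to a subsequence along which $f_n$ has a weak limit
$f$, and put $z_n=f_n-f$. Then $\|z_n\|_p\le2$, and
$\|\1_{A_n}Tz_n\|_p>\e/2$ for large $n$. By absolute continuity of the
integral, along a sufficiently sparse subsequence the disjoint sets
$E_n=A_n\setminus\bigcup_{k>n}A_k$ still satisfy
$\|\1_{E_n}Tz_n\|_p>\e/2$. Both $(z_n)$ and $(Tz_n)$ are weakly null and
bounded away from zero, so we may assume that both are unconditionally
basic. Integrating (\ref{signs}), we have for finitely supported $(a_n)$
\begin{align*}
(\e/2)^p\sum_n|a_n|^p&\le\E\Big\|\sum_n\sigma_na_nTz_n\Big\|_p^p\\
&\le\|T\|^p\,\E\Big\|\sum_n\sigma_na_nz_n\Big\|_p^p
\le(2\|T\|)^p\sum_n|a_n|^p .
\end{align*}
By unconditionality, both sequences are equivalent to the unit vector
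basis of $\ell_p$, contrary to the hypothesis on $T$.

For (\ref{average}), use (\ref{tail}) to write $Tg_i=u_i+v_i$ with
$\|u_i\|_p\le\e\|g_i\|_p$ and $\|v_i\|_\infty\le M\|g_i\|_p$. Then apply
the $\ell_p$ bound in (\ref{signs}) pointwise to $(u_i)$, and the
$\ell_2$ bound to $(v_i)$.
\endpf

Now fix $p<r<2$. Let $\xi_i=\eta_i^{-1/r}$, where the $\eta_i$ are
exponential random variables of mean one, independent of each other and
of the signs. Thus ${\rm Prob}[\xi_i\le t]=\exp(-t^{-r})$ for $t>0$. Put
$C=\max\{\frac r{r-p},\frac r{2-r}\}$, and note that $C>1$.

\begin{lm}\label{scalar}
Let $a_1,\dots,a_n\ge0$, $A=(\sum a_i^r)^{1/r}$ and $\delta>0$. Then
\begin{itemize}
\item[(a)] $\E\max_i(a_i\xi_i)^p\ge A^p$,
\item[(b)] $\E\sum_i(a_i\xi_i)^p\,\1_{[a_i\xi_i>\delta A]}
\le C\delta^{p-r}A^p$,
\item[(c)] $\E\sum_i(a_i\xi_i)^2\,\1_{[a_i\xi_i\le\delta A]}
\le C\delta^{2-r}A^2$,
\item[(d)] $\E\big(\sum_i(a_i\xi_i)^2\big)^{p/2}\le2CA^p$.
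\end{itemize}
\end{lm}

\pf We may assume that all $a_i>0$ and that $A=1$. Then
${\rm Prob}[\max_i a_i\xi_i\le t]=\prod_i\exp(-a_i^rt^{-r})
=\exp(-t^{-r})$. So the left side of (a) equals $\E\eta_1^{-p/r}$, which
is at least $1$ by Jensen's inequality. The density of $a_i\xi_i$ is at
most $ra_i^rt^{-r-1}$, so the left sides of (b) and (c) are at most
\[
r\int_\delta^\infty t^{p-r-1}\,dt=\frac{r\,\delta^{p-r}}{r-p}
\qquad\mbox{and}\qquad
r\int_0^\delta t^{1-r}\,dt=\frac{r\,\delta^{2-r}}{2-r},
\]
respectively. Finally,
\[
\Big(\sum_i(a_i\xi_i)^2\Big)^{p/2}\le\sum_{a_i\xi_i>1}(a_i\xi_i)^p
+\Big(\sum_{a_i\xi_i\le1}(a_i\xi_i)^2\Big)^{p/2},
\]
and by (b) and (c) with $\delta=1$ the right side has mean at most
$C+C^{p/2}\le 2C$.
\endpf

Here is the main step.

\begin{pr}\label{key}
Let $1<p<r<2$, let $T$ be an $\ell_p$-strictly singular operator on
$L_p$, and let $X$ be a subspace of $L_p$ on which
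$\|x\|_p\le\|Tx\|_p$. Then (\ref{goal}) holds for some $K<\infty$.
\end{pr}

\pf Choose first $\delta>0$ and then $\e>0$ so that
\[
C\|T\|\,\delta^{1-r/2}\le\tfrac14,\qquad C\e\,\delta^{1-r/p}\le\tfrac14,
\]
and take $M$ from Lemma \ref{ui}. Given $x_1,\dots,x_n$ in $X$, put
$F=(\sum|x_i|^r)^{1/r}$ and split the random function $\xi_ix_i$ as
$g_i+h_i$, where
\[
g_i=\xi_ix_i\1_{[\xi_i|x_i|>\delta F]},\qquad
h_i=\xi_ix_i\1_{[\xi_i|x_i|\le\delta F]}.
\]
We shall apply (a), (b) and (c) of Lemma \ref{scalar} at each point $s$
of $(0,1)$, with $a_i=|x_i(s)|$ and $A=F(s)$.

By (a) and (\ref{signs}),
$\|F\|_p^p\le\E\|\sum\sigma_i\xi_ix_i\|_p^p$. The sum
$\sum\sigma_i\xi_ix_i$ lies in $X$, so applying $T$ does not decrease
its norm. Hence
\begin{equation}\label{split}
\|F\|_p\le\|T\|\Big(\E\Big\|\sum_i\sigma_ih_i\Big\|_p^p\Big)^{1/p}
+\Big(\E\Big\|\sum_i\sigma_iTg_i\Big\|_p^p\Big)^{1/p}.
\end{equation}
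By (\ref{signs}), Jensen's inequality and (c),
\[
\E\Big\|\sum_i\sigma_ih_i\Big\|_p^p
\le\int_0^1\Big(\E\sum_i|h_i|^2\Big)^{p/2}
\le(C\delta^{2-r})^{p/2}\|F\|_p^p ,
\]
so the first term on the right of (\ref{split}) is at most
$\frac14\|F\|_p$. For the second, apply (\ref{average}) with the $\xi_i$
held fixed, note that $\|g_i\|_p\le\xi_i\|x_i\|_p$, and take the $L_p$
norm with respect to the $\xi_i$. This bounds the second term by
\[
\e\Big(\int_0^1\E\sum_i|g_i|^p\Big)^{1/p}
+M\Big(\E\Big(\sum_i\xi_i^2\|x_i\|_p^2\Big)^{p/2}\Big)^{1/p}.
\]
By (b), the first summand is at most
$C\e\delta^{1-r/p}\|F\|_p\le\frac14\|F\|_p$. To the other we apply (d)
with $a_i=\|x_i\|_p$. Altogether,
\[
\|F\|_p\le\tfrac12\|F\|_p+2CM\Big(\sum_i\|x_i\|_p^r\Big)^{1/r}.
\]
Since $\|F\|_p$ is finite, (\ref{goal}) follows with $K=4CM$.
\endpf

\begin{thm}[Johnson--Schechtman]\label{maintheorem}
Suppose that $1<p<2$ and that an $\ell_p$-strictly singular operator $T$
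on $L_p$ restricts to an isomorphism on a subspace $X$. Then $X$ is
isomorphic to a subspace of $L_r$ for every $0<r<2$.
\end{thm}

\pf Rescale $T$ so that $\|x\|_p\le\|Tx\|_p$ on $X$. If $p<r<2$, then
(\ref{goal}) holds by Proposition \ref{key}, and Maurey's criterion
(Lemma \ref{maurey} below) embeds $X$ into $L_r$. If $r\le p$, then $T$
itself embeds $X$ into $L_r$. Indeed, for a unit vector $x$ in $X$ we
have $\|Tx\|_r\le\|T\|$, while (\ref{tail}) with $\e=1/2$ gives
$1\le\|Tx\|_p^p\le2^{-p}+M^{p-r}\|Tx\|_r^r$.
\endpf

\begin{re}
The argument is quantitative. For $p<r<2$ it uses (\ref{tail}) for a
single $\e$, which depends only on $p$, $r$ and the norm of the rescaled
operator. The resulting embedding has distortion at most $1+4CM$.
\end{re}

\section{The example}\label{example}

Johnson and Schechtman also showed that the space $X$ in Theorem
\ref{maintheorem} can fail to be isomorphic to a Hilbert space
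\cite[Section 4]{js}. We give a continuous version of their
construction, in which dilations replace diagonal operators and power
functions replace approximately stable random variables. Let
$\Omega=\N\times(0,\infty)$, with Lebesgue measure on each half-line,
and let $Z=L_p(\Omega)+L_2(\Omega)$, normed by
$\|f\|_Z=\inf\{\|g\|_p+\|h\|_2:f=g+h\}$. For $1<p<2$ the space $Z$ is
isomorphic to $L_p$ (\cite{jmst}; see \cite[Section 2.f]{lt}), so it is
enough to construct the operator on $Z$.

Put $\Phi(t)=\min\{t^p,t^2\}$. If $\int\Phi(|f|)=1$, then
$\frac12\le\|f\|_Z\le2$. The upper bound comes from cutting $f$ at
height one, and the lower bound from $\Phi(|g+h|)\le|2g|^p+|2h|^2$.

Take $p<s_k\uparrow2$ and integers $n_k$ with
$n_k^{1/s_k-1/2}\to\infty$. Divide $\N$ into consecutive blocks of
lengths $n_k$, and set $r_i=s_k$ for $i$ in the $k$th block. Let $e_i$
equal $c_it^{-1/r_i}$ on the $i$th half-line and vanish on the others.
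Because $p<r_i<2$, we can choose $c_i>0$ so that $\int\Phi(e_i)=1$. A
change of variable gives $\int\Phi(|\sum a_ie_i|)=\sum|a_i|^{r_i}$. Thus
the closed span $X$ of the $e_i$ contains $4$-isomorphic copies of all
the spaces $\ell_{s_k}^{n_k}$, and so it is not isomorphic to a Hilbert
space.

Define $\lambda_i\in(0,1)$ by $\lambda_i^{1/r_i-1/2}=1/2$, so that
$\lambda_i\to0$, and let
\[
(Df)(i,t)=\lambda_i^{-1/2}f(i,t/\lambda_i).
\]
Then $De_i=e_i/2$, $D$ preserves the $L_2$ norm, and on the $i$th
half-line $D$ multiplies the $L_p$ norm by $\lambda_i^{1/p-1/2}$. In
each half-line choose a compact interval, and partition it into finitely
many subintervals. Let $Pf$ be the average of $f$ on each of these
subintervals, and zero elsewhere. With long enough intervals and fine
enough partitions, $\|Pe_i-e_i\|_Z\le2^{-i-3}$ for all $i$. The operator
$T=PD$ is a contraction on $L_p(\Omega)$, on $L_2(\Omega)$, and hence on
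$Z$. For a finite sum $x=\sum a_ie_i$ we have $|a_i|\le2\|x\|_Z$, so
$\|Px-x\|_Z\le\frac14\|x\|_Z$. As $Tx=Px/2$, the operator $T$ is bounded
below on $X$.

It remains to see that $T$ is $\ell_p$-strictly singular. Given $\e>0$,
we have $\lambda_i^{1/p-1/2}\le\e$ on all but finitely many half-lines,
and on the exceptional ones $T$ is bounded from $L_p$ to $L_2$. So there
is $M$ such that, whenever $\|f\|_Z<1$, we can write $Tf=u+v$ with
$\|u\|_p\le\e$ and $\|v\|_2\le M$. For any $n$ such vectors $f_j$,
\[
\E\Big\|\sum_{j=1}^n\sigma_jTf_j\Big\|_Z\le\e n^{1/p}+Mn^{1/2}.
\]
Since $\e$ is arbitrary, $T$ maps no bounded sequence to one equivalent
to the unit vector basis of $\ell_p$.

\section{Appendix}\label{appendix}

The following case of Maurey's factorization theorem \cite{mau} was used
in Theorem \ref{maintheorem}. It is a general fact which does not
involve $T$. For completeness we prove it by a version of the usual
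variational argument (compare \cite[Section 7.1]{ak}).

\begin{lm}[Maurey]\label{maurey}
Let $p<r$ and let $X$ be a subspace of $L_p$ satisfying (\ref{goal}).
Then there is a function $0\le\psi\le1$ such that
$x\mapsto\psi^{1/r}x$ embeds $X$ into $L_r$, with distortion at most
$1+K$.
\end{lm}

\pf Put $q=p/r<1$. Let $U$ be the set of finite sums $\sum|x_i|^r$ with
$x_i\in X$ and $\sum\|x_i\|_p^r\le1$. By (\ref{goal}),
$m:=\sup_{u\in U}\int u^q\le K^p$. Choose $u_n\in U$ so that
$\int u_n^q\to m$ and so that the functions $\psi_n=(1+u_n)^{q-1}$,
which take values in $(0,1]$, have a weak$^*$ limit $\psi$ in
$L_\infty$.

Let $x$ be a unit vector in $X$, $w=|x|^r$ and $t>0$. Then
$(u_n+tw)/(1+t)\in U$. The mean value theorem and the inequality
$u_n+tw\le(1+u_n)(1+tw)$ give
\[
qt\int w(1+tw)^{q-1}\psi_n\le\int\big((u_n+tw)^q-u_n^q\big)
\le m(1+t)^q-\int u_n^q .
\]
The function $w(1+tw)^{q-1}$ is integrable, being at most
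$t^{q-1}|x|^p$. Let $n\to\infty$ and use $(1+t)^q-1\le qt$ to get
$\int w(1+tw)^{q-1}\psi\le m$. Letting $t\downarrow0$ gives
$\int|x|^r\psi\le m$.

In the other direction, H\"older's inequality gives, for bounded $f$,
\[
\int|f|^p\le\Big(\int(1+u_n)^q\Big)^{1-q}\Big(\int|f|^r\psi_n\Big)^q
\le(1+m)^{1-q}\Big(\int|f|^r\psi_n\Big)^q .
\]
Take $f=\min\{|x|,k\}$, and let first $n$ and then $k$ tend to infinity.
We conclude that
$(1+m)^{1/r-1/p}\le\|\psi^{1/r}x\|_r\le m^{1/r}$ for every unit vector
$x$ in $X$. The ratio of these bounds is at most $(1+m)^{1/p}\le1+K$.
\endpf

\end{document}
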